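\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\dK}{d_{\mathrm K}}
\DeclareMathOperator{\tr}{tr}

\title{Exact rates for high-dimensional sign tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate sign tests keep their asymptotic level however the dimension $p$ grows with the sample size $n$. In this paper, we determine how accurate they are. We show that the Kolmogorov distance between the null law of the Rayleigh statistic and the $\chi^2_p$ law is of exact order $1/n$, uniformly in $p\ge2$, and that the same holds for the sign tests of spherical location, independence and sphericity. We also treat signs with an arbitrary centered distribution. These results follow from a dimension-free Berry--Esseen theorem for degenerate $U$-statistics, which provides (i) the rate $n^{-1/8}$ without any spectral condition, (ii) the rate $1/n$ as soon as a fixed share of the variance is carried by the eigenvalues beyond the eighth, and (iii) the intermediate rates. Each of these rates is shown to be optimal.

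\medskip\noindent\emph{Keywords:} Berry--Esseen bounds; degenerate $U$-statistics; high-dimensional tests; sign tests; universal asymptotics.
\end{abstract}

\section{Introduction}

Sign tests use $p$-variate observations only through their directions $U_1,\dots,U_n$. Paindaveine and Verdebout \cite{PV} proved that several such tests are \emph{universally} valid in high dimensions. Their main theorem states that, if the $U_i$'s are i.i.d.\ uniform on the unit sphere, then the standardized Rayleigh statistic is asymptotically normal whenever $\min(n,p)\to\infty$. No rate is given, but their simulations suggest that the fixed-$p$ chi-square critical values are more accurate than the Gaussian ones. Power was later studied in, among others, Cutting, Paindaveine and Verdebout \cite{CPV} and Jiang and Pham \cite{JP}.

The available error bounds do not account for this accuracy. For fixed $p\ge5$, G\"otze and Zaitsev \cite{GZ} give the rate $1/n$, with a constant that depends on $p$. Naumov, Samsonov, Spokoiny and Ulyanov \cite{NSSU} recently obtained an effective-rank bound for centered balls, sharp in their class of distributions, which for the Rayleigh statistic reads $Cp/n$, $p\ge6$. Normal approximation, as in D\"obler \cite{Dob}, gives $C(n^{-1/2}+p^{-1/2})$. The better of these last two bounds is only $n^{-1/3}$ when $p\asymp n^{2/3}$. For non-spherical signs, Zhao and Feng \cite{ZF} obtained the rate $n^{-1/2}$ for smooth test functions.

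The statistics above are degenerate $U$-statistics. For a fixed kernel, Bentkus and G\"otze \cite{BG99} proved the rate $1/n$ when nine eigenvalues are nonzero. Their constants blow up as the normalized eigenvalues go to zero, which is what happens in high dimensions. Without such a spectral condition, the rates we know of are $n^{-1/12}$ (Yanushkevichiene \cite{Yan}) and $n^{-1/14}$ (Huang \emph{et al.}\ \cite{HLDG}); see Choudhary and Kuchibhotla \cite{CK} for a recent account. Lower bounds under at most three moments are due to Huang and Orbanz \cite{HO}.

In this paper, we show that the dimension costs nothing. In Sections \ref{s21} and \ref{s22}, we prove that the error of the chi-square approximation lies between $c/n$ and $C/n$, with absolute constants. In Section \ref{s23}, we drop spherical symmetry. In Section \ref{s3}, we state the underlying theorem for degenerate $U$-statistics, together with matching lower bounds. All proofs are in the Appendix.

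At low frequencies, we derive a differential equation for the characteristic function, an idea that goes back to Tikhomirov \cite{Tik}. A resolvent inserted in this equation is what leads to the optimal spectral condition. At high frequencies, we use the symmetrization of G\"otze \cite{Got} and its reduction to Rademacher bilinear forms by Bentkus and G\"otze \cite{BG97,BG99}. We then apply a lattice estimate of Buterus, G\"otze, Hille and Margulis \cite{BGHM}, as was done in \cite{GZ,NSSU}. A determinant identity makes this reduction free of the dimension and of the individual eigenvalues.

\section{High-dimensional sign tests}\label{s2}

Let $\dK(Y,Z)=\sup_x|\PP[Y\le x]-\PP[Z\le x]|$. If a test statistic is within $\delta$ of $\chi^2_d$ in this distance, then the chi-square test at any nominal level $\alpha$ has a true level within $\delta$ of $\alpha$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, $|x|$ is the Euclidean norm, a prime denotes transposition, and $Z_1,Z_2,\dots$ are independent standard normal variables.

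\subsection{Testing uniformity on the unit sphere}\label{s21}

The Rayleigh test rejects uniformity on $\mathcal S^{p-1}$ for large values of
\[
R_p^{(n)}=\frac pn\sum_{i,j=1}^nU_i'U_j .
\]

\begin{Theor}\label{T1}
Let $U_1,\dots,U_n$ be i.i.d.\ uniform on $\mathcal S^{p-1}$. Then, for all $n\ge1$ and all $p\ge2$,
\[
\frac cn\le \dK\bigl(R_p^{(n)},\chi^2_p\bigr)\le\frac Cn .
\]
\end{Theor}

Since the standardized $\chi^2_p$ law tends to the normal one, this contains Theorem 2.1 of \cite{PV}. The case $p=1$ must be excluded, as the statistic then has atoms of order $n^{-1/2}$.

Theorem \ref{T1} also allows us to compare critical values. The chi-square test has level $\alpha+O(1/n)$. By the Edgeworth expansion of $\chi^2_p$, the test that compares $(R_p^{(n)}-p)/\sqrt{2p}$ with the upper normal quantile $z_\alpha$ has level
\[
\alpha+\frac{(z_\alpha^2-1)e^{-z_\alpha^2/2}}{3\sqrt{\pi p}}+O\Bigl(\frac1p+\frac1n\Bigr).
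\]
At the usual levels, the Gaussian test is thus liberal, and less accurate by an order of magnitude, whenever $p\to\infty$ and $p=o(n^2)$. This explains the simulations in Section 3.2 of \cite{PV}.

\subsection{Testing for spherical location, independence and sphericity}\label{s22}

The sign test of spherical location applies the Rayleigh test to the signs of the projections of the data on the orthogonal complement of the null location. Under rotational symmetry, these signs are uniform on a sphere of one dimension less, so that Theorem \ref{T1} applies, with $\chi^2_{p-1}$, for all $p\ge3$. The sign tests of independence and of sphericity are based on
\[
I_{p,q}^{(n)}=\frac{pq}n\sum_{i,j=1}^n(U_i'U_j)(V_i'V_j),\qquad
S_p^{(n)}=\frac{p(p+2)}{2n}\sum_{i,j=1}^n\Bigl((U_i'U_j)^2-\frac1p\Bigr).
\]

\begin{Theor}\label{T2}
Let $U_1,\dots,U_n$ and $V_1,\dots,V_n$ be mutually independent, and uniform on $\mathcal S^{p-1}$ and $\mathcal S^{q-1}$, respectively. Then, for all $n\ge1$, both $\dK(I_{p,q}^{(n)},\chi^2_{pq})$, for $pq\ge2$, and $\dK(S_p^{(n)},\chi^2_{(p-1)(p+2)/2})$, for $p\ge2$, lie between $c/n$ and $C/n$.
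\end{Theor}

Theorems 2.2, 2.4 and 2.5 of \cite{PV} therefore hold with exact rates as well. The Portmanteau test of that paper has dependent summands and is not covered here.

\subsection{Testing for location without spherical symmetry}\label{s23}

Let now $U_1,\dots,U_n$ be i.i.d.\ with an arbitrary distribution on $\mathcal S^{p-1}$ such that $\E U_1=0$. This is the null hypothesis of the spatial sign test of location; see Wang, Peng and Li \cite{WPL}. Let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma=\E[U_1U_1']$, and put
\[
\kappa=\frac{\E(U_1'U_2)^4}{(\tr\Sigma^2)^2},\qquad
\tau=\frac{\sum_{k\ge9}\sigma_k^2}{\tr\Sigma^2},\qquad
\delta_n=\dK\Bigl(\frac1n\Bigl|\sum_{i=1}^nU_i\Bigr|^2,\ \sum_{k=1}^p\sigma_kZ_k^2\Bigr).
\]

\begin{Theor}\label{T3}
\textup{(i)} One always has $\delta_n\le C(\sqrt\kappa/n)^{1/8}$. If $\tau>0$, then $\delta_n\le C\tau^{-C}\sqrt\kappa/n$.
\textup{(ii)} If $U_1$ is the sign of a centered elliptical vector, then $\kappa\le C$, whatever the dimension and the scatter matrix.
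\textup{(iii)} If $U_1$ is uniform on the $2p$ signed coordinate vectors, then $\kappa=p$ and $\delta_n\ge c\min(1,\sqrt p/n)$.
\end{Theor}

Thus $\delta_n\to0$ as soon as $\kappa=o(n^2)$, whereas \cite{ZF} required $\kappa=o(n^{2/3})$. As noted there, $\kappa\le1/\tr\Sigma^2\le p$. Hence the approximation is valid for \emph{all} centered sign distributions when $p=o(n^2)$, and (iii) shows that this range is the largest possible. For elliptical data, it is valid with no condition at all on $p$ or on the scatter matrix.

\section{Degenerate $U$-statistics}\label{s3}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ in a measurable space. Let $h$ be a symmetric kernel that is degenerate, that is, $\E h(x,\xi_1)=0$ for almost all $x$. Denote by $|\lambda_1|\ge|\lambda_2|\ge\cdots$ the eigenvalues of the associated integral operator, and put
\[
W_n=\frac1n\sum_{1\le i<j\le n}h(\xi_i,\xi_j),\qquad W_\infty=\frac12\sum_k\lambda_k(Z_k^2-1).
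\]
Writing $h$ for $h(\xi_1,\xi_2)$ in expectations, let
\[
\ell(x)=\E h^2(x,\xi_1),\qquad \gamma=\E|h|^3+\E\ell^2(\xi_1),\qquad \tau_s=\sum_{k\ge s}\lambda_k^2 .
\]
The moments in $\gamma$ are those used in \cite{BG99}. If $\E h^2=1$, then $\tau_1=1$ and $\gamma\le2\E h^4$. Finally, define
\[
r_s(N)=N^{-s/8}\quad(1\le s\le7),\qquad r_8(N)=\frac{\log(2+N)}N,\qquad r_9(N)=\frac1N .
\]

\begin{Theor}\label{T4}
Assume that $\E h^2=1$ and $\gamma<\infty$. Then, for every $n\ge1$ and every $s\in\{1,\dots,9\}$ such that $\tau_s>0$,
\[
\dK(W_n,W_\infty)\le C\tau_s^{-C}\,r_s(n/\gamma).
\]
In particular, $\dK(W_n,W_\infty)\le C(\gamma/n)^{1/8}$ for every such kernel.
\end{Theor}

No individual eigenvalue needs to be large, so the bound covers the Gaussian and the non-Gaussian regimes at once. The next result shows that none of the rates can be improved. In particular, nine eigenvalues cannot be replaced by eight for the rate $1/n$.

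\begin{Theor}\label{T5}
\textup{(i)} For $1\le s\le8$ and $n\ge C$, there is a kernel with $\E h^2=1$, $\E h^4\le C$, $\tau_s\ge1/8$ and $\dK(W_n,W_\infty)\ge c\,r_s(n)$.
\textup{(ii)} Every kernel with $\E h^2=1$ and $\E h^4\le\kappa$ satisfies $\dK(W_n,W_\infty)\ge c_\kappa/n$ for all $n\ge1$, where $c_\kappa>0$ depends only on $\kappa$.
\end{Theor}

For $s=9$, the linear dependence on $\gamma$ is optimal too, since $\gamma=1+\sqrt p$ in Theorem \ref{T3}(iii). We have not optimized the power of $\tau_s$. The kernels behind Theorem \ref{T5}(i) are indefinite, and we leave open whether five eigenvalues, as in \cite{GZ}, suffice in Theorem \ref{T3}(i). Our results also do not contain those of \cite{NSSU}, which allow non-identically distributed summands of random length.

\appendix

\section{Some preliminary lemmas}\label{sA}

Fix $s\in\{1,\dots,9\}$, $\tau\in(0,1]$ and $\beta\ge1$, and put
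\[
N=n/\beta,\qquad \psi=\psi(t)=(1+t)^{-s/2}\quad(t\ge0).
\]
We write $a\lesssim b$, or $a=O(b)$, if $|a|\le C\tau^{-C}b$. Let $\mathcal K(\tau,\beta)$ be the class of symmetric degenerate kernels on finite probability spaces with $\E h^2\le1$, $\tau_s\ge\tau$ and $\gamma\le\beta$. In all lemmas, $h\in\mathcal K(\tau,\beta)$ and $N\ge C\tau^{-C}$ with $C$ large enough.

By the spectral theorem, $h(\xi_i,\xi_j)=X_i'QX_j$, where $Q=\operatorname{diag}(\lambda_k)$ and the $X_i=X(\xi_i)$ are centered with identity covariance. Thus $\ell(\xi_i)=|QX_i|^2$, and Bessel's inequality gives $|\E[X_1f(\xi_1)]|^2\le\E|f(\xi_1)|^2$. Let
\[
S_m=\sum_{j\le m}X_j,\qquad \cE_m=\exp\Bigl(\frac{\ii t}n\sum_{i<j\le m}X_i'QX_j\Bigr),\qquad \phi(t)=\E\cE_n,\qquad\phi_\infty(t)=\E e^{\ii tW_\infty}.
\]
Expanding the powers and, in the last bound, summing over one index at a time, we get
\begin{equation}\label{basic}
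\E|QS_m|^2\le m,\qquad \E|QS_m|^4\le3m^2+m\beta,\qquad
s!\sum_{k_1<\dots<k_s}\lambda_{k_1}^2\cdots\lambda_{k_s}^2\ge\tau^s .
\end{equation}
In particular, $|\phi_\infty(t)|=\prod_k(1+t^2\lambda_k^2)^{-1/4}\lesssim\psi(t)$.

For a lattice $\Lambda\subset\R^{2s}$, let $\alpha(\Lambda)$ be the largest reciprocal covolume of a sublattice of any rank, the zero sublattice having covolume one. It is a standard consequence of Minkowski's second theorem that
\[
\alpha(\Lambda),\qquad \#\{v\in\Lambda:|v|\le1\},\qquad \sum_{v\in\Lambda}e^{-|v|^2}
\]
agree up to factors depending only on $s$. Also, $\alpha(g\Lambda)\le\max(1,\|g^{-1}\|)^{2s}\alpha(\Lambda)$ for any invertible linear map $g$. Let $\mathrm{SL}_2(\R)$ act on pairs $(x,y)\in\R^s\times\R^s$ as on column vectors with two entries. We need the following result.

\begin{Theor}[{\cite[Theorem 5.12]{BGHM}; see also \cite[Lemma 8.2]{GZ}}]\label{GM}
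If $qs>2$, then, for every $g\in\mathrm{SL}_2(\R)$ and every lattice $\Lambda\subset\R^{2s}$,
\[
\int_{\mathrm{SO}(2)}\alpha(gk\Lambda)^q\dd k\le C_{q,s}\,\alpha(\Lambda)^q\,\|g\|^{qs-2}.
\]
\end{Theor}

Put $d_r(x,y)=(rx,y/r)$ and $u_\theta(x,y)=(x-\theta y,y)$. For $K\ge1$ and an invertible $s\times s$ matrix $A$, define
\[
f_{A,K}(\theta)=K^{-s/2}\,\alpha\bigl(d_{\sqrt K}\,u_\theta(\Z^s\times A\Z^s)\bigr).
\]

\begin{Lem}\label{Llat}
Assume that $\|A^{-1}\|\lesssim1$. Then \textup{(i)} $f_{A,K}(\theta)\lesssim(\theta+1/(K\theta))^s$ for $\theta>0$, and \textup{(ii)} if $s\ge5$, then $\int_{K^{-1/2}}^1f_{A,K}(\theta)^{1/2}\dd\theta/\theta\lesssim1/K$.
\end{Lem}

\begin{proof}
(i) We count the $(m,z)\in\Z^{2s}$ with $|Az|\le\sqrt K$ and $|m-\theta Az|\le K^{-1/2}$. There are $O((1+\theta\sqrt K)^s)$ possible $m$'s, and $O((1+1/(\theta\sqrt K))^s)$ possible $z$'s for each of them. The result follows since $2K^{-1/2}\le\theta+1/(K\theta)$.

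(ii) Let $K^{-1/2}\le a\le1$, $r=a\sqrt K$ and $\Lambda=d_{1/a}u_a(\Z^s\times A\Z^s)$. Part (i), with $a^{-2}$ in place of $K$, gives $\alpha(\Lambda)\lesssim1$. For $v\in[0,1]$, we have $d_{\sqrt K}u_{a+a^2v}=d_ru_vd_{1/a}u_a$. Write $u_v=b_vk_v$, where $k_v$ is the rotation of angle $\arctan v$ and
\[
b_v=\frac1{\sqrt{1+v^2}}\begin{pmatrix}1+v^2&0\\-v&1\end{pmatrix}.
\]
Since $r\ge1$, the matrix $d_rb_vd_r^{-1}$ and its inverse are bounded. Theorem \ref{GM} with $q=1/2$ thus yields
\[
\int_0^1f_{A,K}(a+a^2v)^{1/2}\dd v\lesssim K^{-s/4}r^{s/2-2}=a^{s/2-2}/K .
\]
Covering $[K^{-1/2},1]$ with consecutive intervals $[a,a+a^2]$, we see that the integral in (ii) is $\lesssim K^{-1}\int_0^2\theta^{s/2-3}\dd\theta\lesssim1/K$.
\end{proof}

\begin{Lem}\label{Ldecay}
\textup{(i)} Let $\mathcal I\subset\{1,\dots,n\}$ have at least $n/20$ elements, and let the $g_j$'s be real functions. Then, for $0\le t\le\sqrt N$,
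\[
\Bigl|\E\exp\Bigl(\frac{\ii t}n\sum_{i,j\in\mathcal I,\ i<j}X_i'QX_j+\ii\sum_{j\in\mathcal I}g_j(\xi_j)\Bigr)\Bigr|\lesssim\psi(t).
\]
\textup{(ii)} If $s\ge5$, then $\int_{\sqrt N}^N|\phi(t)|\dd t/t\lesssim1/N$.
\end{Lem}

\begin{proof}
\emph{Step 1: a random matrix.} Let $b=\lceil\beta\rceil$, and let $Y,Y^*$ be independent copies of $S_b/\sqrt b$. By (\ref{basic}), $\E|QY^*|^4\le4$. Moreover, $\E\ell^{3/2}\le(\E\ell\;\E\ell^2)^{1/2}\le\sqrt b$. Applying Rosenthal's inequality in $Y$ and then in $Y^*$, we obtain
\[
\E|Y'QY^*|^3\le C\bigl(\E|QY^*|^3+b^{-1/2}\E\ell^{3/2}+b^{-1}\E|h|^3\bigr)\le C .
\]
Let $\tilde Y_1,\dots,\tilde Y_{2s}$ be independent copies of $Y-Y^*$, and let $A=(\tilde Y_u'Q\tilde Y_{s+v})_{u,v\le s}$. Each term in the expansion of $\det A$ is a product of independent entries, so $\E|\det A|^3\le C$. On the other hand, the $s\times s$ minors of $(\tilde Y_1,\dots,\tilde Y_s)$ are orthogonal, with second moment $2^ss!$. The Cauchy--Binet formula and (\ref{basic}) then give
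\[
\E(\det A)^2=4^s(s!)^2\sum_{k_1<\dots<k_s}\lambda_{k_1}^2\cdots\lambda_{k_s}^2\ge\tau^s .
\]
By H\"older's inequality, $\PP[|\det A|\ge\tau^{s/2}/2]\ge c\tau^{3s}$. We combine this with $\E\|A\|^3\le C$ and $\|A^{-1}\|\le\|A\|^{s-1}/|\det A|$. For some $L\lesssim1$, it follows that $A$ is \emph{good}, in the sense that $\max(\|A\|,\|A^{-1}\|)\le L$, with probability at least $\pi_0=c\tau^{3s}$.

\emph{Step 2: random signs.} Let $M=\lfloor n/(40sb)\rfloor$. In $\mathcal I$, select $2Ms$ disjoint blocks of $b$ indices, and arrange them into two families of $M$ tuples of $s$ blocks. Generate the observations in each block by choosing between two independent copies with a fair sign. Let $\omega$ collect both copies of all blocks and the remaining observations. Given $\omega$, the phase in (i) has the form
\[
P_1(\varepsilon)+P_2(\eta)+w\sum_{k,l\le M}\varepsilon_k'A_{kl}\eta_l,\qquad w=\frac{tb}{4n}.
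\]
Here $\varepsilon_k,\eta_l\in\{-1,1\}^s$ are the signs of the two families, and $P_1,P_2$ are real. The matrix $A_{kl}$ is the copy of $A$ built from the $k$th tuple of the first family and the $l$th tuple of the second.

The number of good $A_{kl}$'s is a function of $2M$ independent tuples, each of which can change it by at most $M$. By the bounded differences inequality, it is at least $\pi_0M^2/2$ outside an event of probability $e^{-\pi_0^2M/4}\lesssim N^{-9}$. Fix $\omega$ outside this event, and let $K=\lfloor\pi_0M/8\rfloor$, so that $N\lesssim K\le N$. We can then select $2K$ indices $l$, and for each of them $K$ indices $k$, such that all the selected $A_{kl}$'s are good. The selection does not depend on $t$.

\emph{Step 3: symmetrization.} Let $\Psi_\omega(t)$ be the conditional expectation given $\omega$ of the exponential in (i). Let $\tilde\varepsilon$ be the difference of two independent copies of $\varepsilon$, and write $\operatorname{cs}(x)=\prod_{u\le s}\cos x_u$. The Cauchy--Schwarz inequality in $\eta$, followed by H\"older's inequality, gives
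\[
|\Psi_\omega(t)|^2\le\E\prod_{l\le M}\Bigl|\operatorname{cs}\Bigl(w\sum_kA_{kl}'\tilde\varepsilon_k\Bigr)\Bigr|
\le\prod_{l\text{ selected}}\Bigl\{\E\operatorname{cs}^{2K}\Bigl(w\sum_kA_{kl}'\tilde\varepsilon_k\Bigr)\Bigr\}^{1/(2K)} .
\]
Let $\zeta\in\Z^s$ have independent coordinates, each a sum of $2K$ fair signs, so that $\operatorname{cs}^{2K}(x)=\E e^{\ii x'\zeta}$. Integrating over $\tilde\varepsilon$ first and using H\"older's inequality again, we see that the expectation in braces equals
\[
\E\prod_{k\le M}\operatorname{cs}^2(wA_{kl}\zeta)\le\prod_{k\text{ selected}}\bigl\{\E\operatorname{cs}^{2K}(wA_{kl}\zeta)\bigr\}^{1/K}.
\]
We have $\PP[\zeta=z]\le K^{-s/2}e^{-|z|^2/(8K)}$ and $\cos^{2K}(\pi x)\le\sum_{m\in\Z}e^{-4K(x-m)^2}$. Hence, for a good $A$ and $\theta=w/\pi$,
\[
\E\operatorname{cs}^{2K}(wA\zeta)\le K^{-s/2}\sum_{m,z\in\Z^s}e^{-|Az|^2/(8L^2K)-4K|m-\theta Az|^2}\lesssim f_{A,K}(\theta).
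\]
The inequality between geometric and arithmetic means now yields
\[
|\Psi_\omega(t)|\lesssim\frac1{2K^2}\sum_{(k,l)\text{ selected}}f_{A_{kl},K}(\theta)^{1/2},\qquad \frac t{4\pi N}\le\theta\le\frac t{2\pi N}.
\]
For $1\le t\le\sqrt N$, Lemma \ref{Llat}(i) bounds the right-hand side by $O(t^{-s/2})$. For $s\ge5$, its integral against $\dd t/t$ over $[\sqrt N,N]$ is $O(N^{-s/4}+1/K)$, by Lemma \ref{Llat}(i) where $\theta\le K^{-1/2}$ and Lemma \ref{Llat}(ii) elsewhere. Averaging over $\omega$ proves both claims.
\end{proof}

\begin{Lem}\label{Lpoly}
Let $n-3\le m\le n$ and $0\le t\le\sqrt N$. Let $P$ be a sum of complex functions, each depending on at most four of $\xi_1,\dots,\xi_m$, and let $y=\sum_{j\le m}g_j(\xi_j)$ be real. Then $|\E[Pe^{\ii y}\cE_m]|\lesssim\psi\,\E|P|$.
\end{Lem}

\begin{proof}
Split $\{1,\dots,m\}$ into five groups of at least $n/20$ indices, and let $\E_a$ integrate out the $a$th group. Each summand of $P$ misses a group, so $\prod_{a=1}^5(1-\E_a)P=0$. Thus $P$ is a signed sum of $31$ conditional expectations of $P$, each of which does not depend on some group. For each of them, integrate over that group first and apply Lemma \ref{Ldecay}(i).
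\end{proof}

Taylor's formula with integral remainder extends this lemma as follows. If $Py^r$ is a sum of functions of at most four observations and $0\le r\le3$, then
\begin{equation}\label{taylor}
\Bigl|\E\Bigl[P\Bigl(e^{\ii y}-\sum_{k<r}\frac{(\ii y)^k}{k!}\Bigr)\cE_m\Bigr]\Bigr|\lesssim\psi\,\E|Py^r| .
\end{equation}
By conditioning, $P$ and the $g_j$'s may also depend on variables independent of $\xi_1,\dots,\xi_m$.

\section{Proof of Theorem \ref{T4}}\label{sB}

Let $J=(I-\ii tQ)^{-1}$, so that $\partial_t\phi_\infty=-\frac t2\tr(Q^2J)\phi_\infty$. The proof rests on the following two lemmas.

\begin{Lem}\label{Lode}
Assume in addition that $\E h^4\le n\beta$. Then, for $0\le t\le N^{1/4}$,
\[
\partial_t\phi=-\frac t2\Bigl(1-\frac1n\Bigr)\tr(Q^2J)\,\phi+O\Bigl(\frac{t^2(1+t)\psi}N\Bigr).
\]
\end{Lem}

\begin{Lem}\label{Llow}
Let $T=N^{1/4}/4$. Then $\int_0^T|\phi(t)-\phi_\infty(t)|\dd t/t\lesssim r_s(N)$.
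\end{Lem}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose finite $\sigma$-fields $\mathcal F_k$ such that $h_k=\E[h\,|\,\mathcal F_k\otimes\mathcal F_k]\to h$ in $L^2$. The kernels $h_k$ are degenerate, and by Jensen's inequality their moments $\E h^2$, $\E h^4$ and $\gamma$ do not exceed those of $h$. Since $\sqrt{\tau_s}$ is the Hilbert--Schmidt distance to the operators of rank less than $s$, it is $1$-Lipschitz in $L^2$. The variables $W_n$ and $W_\infty$ built from $h_k$ converge in law to those built from $h$. We may therefore assume that $h\in\mathcal K(\tau,\beta)$, with $\tau=\tau_s/2$ and $\beta=\gamma$. We may also assume that $N\ge C\tau^{-C}$, as the claim is trivial otherwise.

Esseen's smoothing and concentration inequalities (Petrov \cite[Chapters III and V]{Pet}) give, for any $L>0$,
\[
\dK(W_n,W_\infty)\le C\int_0^L|\phi-\phi_\infty|\frac{\dd t}t+\frac CL\int_0^L|\phi_\infty|\dd t .
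\]
Take $L=\sqrt N$ if $s\le4$, and $L=N$ if $s\ge5$. Since $|\phi_\infty|\lesssim\psi$, the last term is $O(r_s(N))$. In the first integral, $[0,T]$ contributes $O(r_s(N))$ by Lemma \ref{Llow}, and $[T,\sqrt N]$ contributes $O(N^{-s/8})$ by Lemma \ref{Ldecay}(i). For $s\ge5$, the interval $[\sqrt N,N]$ contributes $O(1/N)$ by Lemma \ref{Ldecay}(ii). The result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lode}]
All remainders below are bounded through (\ref{taylor}), which supplies the factor $\psi$.

\emph{Step 1: moments.} We have $\|J\|\le1$, $\|tQJ\|\le1$ and $J-I=\ii tQJ$. Hence, for $B\in\{Q,QJ,QJ^2\}$,
\begin{equation}\label{kernelB}
|Bx|\le|Qx|,\qquad |x'Bz|\le|x'Qz|+2t|Qx||Qz| .
\end{equation}
Let $X_0$ and $X$ be copies of $X_1$, and let $S$ be a sum of at most $n$ copies, all of them independent. Write $h_0=X_0'QX$, $b_0=X_0'BX$, $\ell_0=|QX_0|^2$ and $\ell=|QX|^2$. Then
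\begin{equation}\label{mom}
\begin{gathered}
\E|b_0|h_0^2\lesssim(1+t)\beta,\qquad \E|b_0h_0|\sqrt{\ell_0\ell}\le\beta,\\
\E|X'BS|^4\lesssim n^2\beta,\qquad \E|QS|^4\le4n^2 .
\end{gathered}
\end{equation}
The first two bounds follow from $2\sqrt{\ell_0\ell}\le\ell_0+\ell$, symmetry, and the fact that $\E[h_0^2\,|\,X_0]$ and $\E[|b_0h_0|\,|\,X_0]$ are at most $\ell_0$. For the third, $\E|X'BS|^4\le3n^2\beta+n\E|b_0|^4$, and $\E|b_0|^4\lesssim n\beta+t^4\beta^2\le2n\beta$. The fourth is (\ref{basic}). Define
\[
F(x)=\frac1n\E\bigl[X_0(X_0'Qx)^2\bigr].
\]
By Bessel's inequality and (\ref{mom}), $\E|F(S)|^2\lesssim\beta$.

\emph{Step 2: odd terms.} We claim that
\begin{equation}\label{odd}
\E\bigl[S_m'QJ^jG(S_m)\,\cE_m\bigr]=O\bigl((1+t)\beta\psi\bigr)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $j=0$, $m\in\{n-2,n-1\}$, and $G$ is a constant complex vector of norm at most $\sqrt\beta$;
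\item[(b)] $j=1$, $m=n-1$, and $G=F$.
\end{itemize}
We treat (a) first and then use it for (b). Put $B=QJ^{j+1}$ and $D=tQB$, so that $QJ^j=B-\ii D$, $\|B\|\le1/t$ and $|Dx|\le|Qx|$. Write $X=X_m$, $S=S_{m-1}$, $\cE=\cE_{m-1}$, $y=tX'QS/n$ and $\Delta=G(S_m)-G(S)$. By exchangeability, and since $\cE_m=e^{\ii y}\cE$,
\begin{align}
\E[S_m'BG(S_m)\cE_m]&=m\E[X'BG(S_m)e^{\ii y}\cE]\nonumber\\
&=\frac{\ii m}n\E[S'DG(S)\cE]+m\E[X'BG(S)(e^{\ii y}-1-\ii y)\cE]+m\E[X'B\Delta\,e^{\ii y}\cE].\label{ibp}
\end{align}
The second term is
\[
\lesssim n\psi\,\bigl(\E|BG(S)|^2\bigr)^{1/2}(\E y^4)^{1/2}\lesssim n\psi\,\frac{\sqrt\beta}t\,\frac{t^2\sqrt\beta}n=t\beta\psi .
\]
The third term vanishes in case (a). In case (b), it equals
\[
\frac mn\E\bigl[b_0(2h_0X_0'QS+h_0^2)e^{\ii y}\cE\bigr].
\]
The part with $h_0^2$ is $O((1+t)\beta\psi)$ by (\ref{mom}). In the other part, replacing $e^{\ii y}$ by $1$ costs $O(t\psi\,\E|b_0h_0|\sqrt{\ell_0\ell})=O(t\beta\psi)$. What remains is $(2m/n)\E[S'Qv\,\cE]$, with $v=\E[X_0(X_0'BQX_0)]$. Since $|v|^2\le\E\ell^2\le\beta$, this is covered by case (a).

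To prove (\ref{odd}), it now suffices to replace the first term of (\ref{ibp}) by $\ii\E[S_m'DG(S_m)\cE_m]$. Dropping the factor $m/n$ costs $O(\psi\sqrt{\beta/n})$. Next,
\[
S_m'DG(S_m)e^{\ii y}-S'DG(S)=X'DG(S_m)e^{\ii y}+S'D\Delta\,e^{\ii y}+S'DG(S)(e^{\ii y}-1).
\]
By Bessel's inequality, $n^2\E|\Delta|^2\le\E(2h_0X_0'QS+h_0^2)^2\le5n\beta$. After multiplication by $\cE$, the three terms therefore have expectations of order at most $\psi$ times, respectively,
\[
\E|QX||G(S_m)|\lesssim\sqrt\beta,\qquad \E|QS||\Delta|\lesssim\sqrt\beta,\qquad \frac tn\E|QS|^2|G(S)|\lesssim t\sqrt\beta .
\]
This proves (\ref{odd}).

\emph{Step 3: the equation.} Now let $X=X_n$, $S=S_{n-1}$, $\cE=\cE_{n-1}$, $y=tX'QS/n$, $H=Q^2J$ and $\rho=t^2(1+t)\psi/N$. By exchangeability, and since $Q=QJ-\ii tH$,
\begin{equation}\label{start}
\partial_t\phi=\frac\ii2\E[X'QS\,\cE_n]=\frac\ii2\bigl(\E[X'QJS\,\cE_n]-\ii t\,\E[X'HS\,\cE_n]\bigr).
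\end{equation}
In the first expectation, we expand $e^{\ii y}$ to second order. By (\ref{mom}), $\E|X'QJS||y|^3\lesssim t^3\beta/n$. Using case (b), we obtain
\begin{equation}\label{first}
\E[X'QJS\,\cE_n]=\frac{\ii t}n\E[S'HS\,\cE]-\frac{t^2}{2n}\E[S'QJF(S)\cE]+O(\rho)=\frac{\ii t}n\E[S'HS\,\cE]+O(\rho).
\end{equation}
For the second one, exchangeability gives $\E[X'HS\,\cE_n]=n^{-1}\E[S_n'HS_n\cE_n]-\E[X'HX\,\cE_n]$. Moreover,
\begin{align*}
\E[S_n'HS_n\cE_n]-\E[S'HS\,\cE]-\E[X'HX\,\cE_n]
&=\E[S'HS(e^{\ii y}-1-\ii y)\cE]+2\E[X'HS(e^{\ii y}-1)\cE]\\
&=O\bigl((t^2+t)\psi\bigr),
\end{align*}
because $\E X=0$, $\E|QS|^2y^2\le4t^2$ and $\E|X'HS||y|\le t$. Substituting this and (\ref{first}) into (\ref{start}), we get
\[
\partial_t\phi=-\frac t2\Bigl(1-\frac1n\Bigr)\E[X'HX\,\cE_n]+O(\rho).
\]
Finally, $|X'HX|\le\ell$ and $\E[X'HX]=\tr H$. With $v=\E[X(X'HX)]$, case (a) yields
\[
\E[(X'HX-\tr H)\cE_n]=\frac{\ii t}n\E[S'Qv\,\cE]+O\bigl(\psi\,\E[(\ell+1)y^2]\bigr)=O\bigl(t(1+t)\psi/N\bigr).
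\]
The result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Llow}]
\emph{Step 1: truncation.} Let $g=h\,\mathbb I[|h|>n]$. Let $\Pi$ be the orthogonal projection onto degenerate kernels, which centers each variable in turn. For $v\in[0,1]$, put $h_v=h-v\Pi g=\Pi(h-vg)$, and give the subscript $v$ to the objects built from $h_v$. Since $|h-vg|\le|h|$, we have
\[
\E h_v^2\le1,\qquad \E|h_v|^3\le64\,\E|h|^3,\qquad \E\ell_v^2\le16\,\E\ell^2,\qquad \E h_1^4\le256\,n\beta .
\]
Also, $\E(h_v-h)^2\le\E g^2\le1/N\le\tau/4$. Thus $h_v\in\mathcal K(\tau/4,256\beta)$, and Lemma \ref{Lode} applies to $h_1$ on $[0,T]$.

Let $t\le T$. By Lemma \ref{Lpoly},
\[
|\partial_v\phi_v(t)|\lesssim tn\psi\,\E|\Pi g|\lesssim t\psi/N .
\]
Differentiating $\phi_{\infty,v}=\det(I-\ii tQ_v)^{-1/2}e^{-\ii t\tr Q_v/2}$ gives $\partial_v\phi_{\infty,v}=\frac{t^2}2\E[g\,a_v]\,\phi_{\infty,v}$, where $a_v$ is the degenerate kernel of $Q_vJ_v$. By (\ref{kernelB}) and $|g|\le h^2/n$,
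\[
|\E[g\,a_v]|\le\frac1n\bigl(\E h^2|h_v|+2t\,\E[\ell\,\ell_v]\bigr)\lesssim\frac{1+t}N .
\]
Replacing $h$ by $h_1$ therefore changes $\phi-\phi_\infty$ by $O(t(1+t)^2\psi/N)$.

\emph{Step 2: integration.} For the kernel $h_1$, Lemmas \ref{Lode} and \ref{Ldecay}(i) give
\begin{equation}\label{duhamel}
\phi(t)-\phi_\infty(t)=\int_0^t\frac{\phi_\infty(t)}{\phi_\infty(u)}\,\epsilon(u)\dd u,\qquad
\epsilon(u)=\frac u{2n}\tr(Q^2J)\phi(u)+O\Bigl(\frac{u^2(1+u)\psi(u)}N\Bigr),
\end{equation}
where $J$ is evaluated at $u$. In particular, $\epsilon(u)\lesssim u(1+u)^2\psi(u)/N$. With $\sigma^2=\tr Q^2\in[\tau/4,1]$, we have
\[
-\partial_t\log|\phi_\infty(t)|=\frac t2\sum_k\frac{\lambda_k^2}{1+t^2\lambda_k^2}\ge\frac{t\sigma^2}{2(1+t^2\sigma^2)} .
\]
Hence $|\phi_\infty(t)/\phi_\infty(u)|\lesssim\{(1+u)/(1+t)\}^{1/2}$ for $u\le t$, and the integral of this ratio against $\dd t/t$ over $[u,\infty)$ is $O(1+\log_+(1/u))$. By Fubini's theorem and Step 1, the integral in the lemma is
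\[
\lesssim\frac1N\int_0^T(1+u)^{3-s/2}\dd u\lesssim r_s(N).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T5} and \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix a smooth even function $\chi$ with $\mathbb I_{[-1/2,1/2]}\le\chi\le\mathbb I_{[-1,1]}$. Let $\Gamma$ be the difference of the characteristic functions of two square-integrable variables $Y_1,Y_2$. For any $\delta>0$ and $x\in\R$,
\begin{equation}\label{test}
\Bigl|\int_\R\chi(u)\Gamma(\delta u)\dd u\Bigr|+\Bigl|\int_0^\infty\chi(t/\delta)\operatorname{Im}\{e^{-\ii tx}\Gamma(t)\}\frac{\dd t}t\Bigr|\le C\dK(Y_1,Y_2).
\end{equation}
Indeed, by Fourier inversion, each term is the integral of the difference of the distribution functions against a function whose $L^1$ norm depends only on $\chi$.

(i) Let $\varepsilon=n^{-1/4}$, and choose signs $\iota_1,\dots,\iota_s$ with sum $j\in\{1,2\}$. Take $\xi=(G_1,\dots,G_s,\eta,\zeta)$ with independent coordinates, the first $s+1$ being standard normal, and let
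\[
h(\xi,\xi^*)=\sum_{k\le s}\iota_kG_kG_k^*+\varepsilon(\zeta\eta^*+\eta\zeta^*).
\]
In a first model, $\zeta$ equals $\pm\sqrt n$ with probability $1/(2n)$ each, and $0$ otherwise. In a second model, $\zeta$ is standard normal. In both, $\E h^4\le C$ and the eigenvalues are $\iota_1,\dots,\iota_s,\pm\varepsilon$. After normalization, which does not affect $\dK$, we thus have $\tau_s\ge1/s$ and the same $W_\infty$. It suffices to show that the two laws of $W_n$ are at distance at least $c\,r_s(n)$.

Given the $\zeta_i$'s, the part of $W_n$ that involves $\varepsilon$ is centered normal with variance $\varepsilon^2V$, where $V=n^{-2}\sum_l(\sum_{i\ne l}\zeta_i)^2$. Hence $\Gamma(t)=\phi_G(t)D(\varepsilon t)$, where $D(u)$ is the value of $\E e^{-u^2V/2}$ in the first model minus its value in the second, and
\[
\phi_G(t)=\prod_{k\le s}\bigl(1-\ii\iota_kt(1-1/n)\bigr)^{-1/2}(1+\ii\iota_kt/n)^{-(n-1)/2}.
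\]
The variable $V$ is a quadratic form in the $\zeta_i$'s with diagonal coefficients $(n-1)/n^2$. So $\E V$ is the same in both models, the difference of the $\E V^2$ is $(n-3)(n-1)^2/n^3$, and $\E V^3\le C$. There is therefore an absolute $u_0\in(0,1]$ such that $u^4/16\le D(u)\le u^4$ for $0\le u\le u_0$ and $n\ge C$. For $1\le t\le1/\varepsilon$,
\[
e^{\ii jt/2}\phi_G(t)=t^{-s/2}e^{\ii j\pi/4}\bigl(1+O(t^{-1}+n^{-1/2})\bigr).
\]
The imaginary part is at least $t^{-s/2}/2$ once $t$ exceeds an absolute constant $t_0$. The second term of (\ref{test}), with $\delta=u_0/\varepsilon$ and $x=-j/2$, then gives
\[
\dK(Y_1,Y_2)\ge c\varepsilon^4\int_{t_0}^{u_0/(2\varepsilon)}t^{3-s/2}\dd t-C\varepsilon^4\ge c\,r_s(n)\qquad(n\ge C).
\]

(ii) We first show that, for $|t|\le1$,
\[
\Bigl|\phi(t)-\phi_\infty(t)-\frac{t^2}{4n}\Bigr|\le\frac{C_\kappa|t|^3}n .
\]
For $n\ge C\kappa$, no truncation is needed, and this follows from (\ref{duhamel}) with $s=1$ and $\beta=2\kappa$. To see it, apply (\ref{duhamel}) to the kernels $h_k$ from the proof of Theorem \ref{T4} and let $k\to\infty$. For smaller $n$, it is Taylor's formula, since $\E W_\infty^2-\E W_n^2=1/(2n)$ and the third absolute moments are bounded in terms of $\kappa$. The first term of (\ref{test}) now gives $\dK(W_n,W_\infty)\ge(c\delta^2-C_\kappa\delta^3)/n$ for $\delta\le1$. It remains to choose $\delta$ small.
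\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Each statistic has the form $n^{-1}|\sum_iX_i|^2$, with $X_i$ equal to
\[
\sqrt p\,U_i,\qquad \sqrt{pq}\,U_iV_i',\qquad\text{or}\qquad \sqrt{p(p+2)/2}\,(U_iU_i'-I/p).
\]
Matrices carry the Frobenius inner product, and the last one is viewed in the space of traceless symmetric matrices. The dimension $d$ of the space is the number of degrees of freedom. By Lemma A.2 of \cite{PV}, $X_i$ is centered with identity covariance, and $|X_i|^2=d$. For the kernel $h=\langle X_1,X_2\rangle/\sqrt d$, the statistic is thus $d+2\sqrt d\,W_n$, while $d+2\sqrt d\,W_\infty\sim\chi^2_d$.

Since $\E(U_1'U_2)^4\le3/p^2$ and $\E(U_1'U_2)^8\le105/p^4$, we have $\E h^4\le C$ in all cases. Theorem \ref{T5}(ii) gives the lower bounds. For $d\ge9$, we have $\tau_9=1-8/d\ge1/9$, and Theorem \ref{T4} gives the upper bounds.

Only finitely many models have $2\le d\le8$, and they are classical. If $p=1$ or $q=1$, the independence statistic has the law of a Rayleigh statistic. Otherwise, $X_1$ is a smooth function of a uniform point on a connected manifold, and no nonzero linear functional of $X_1$ is constant. The images of the differentials of this function therefore span $\R^d$, so that $X_1+\dots+X_d$ is a submersion at some point. Its law then has an absolutely continuous component, and Cram\'er's condition holds. Under this condition and four moments, the Edgeworth expansion up to the term in $1/n$ holds with error $o(1/n)$, uniformly over convex sets (Bhattacharya and Ranga Rao \cite[Theorem 20.1 and its corollaries]{BR}). The term in $n^{-1/2}$ is odd, hence vanishes on centered balls. The distance is therefore at most $C/n$.
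\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Take $h=U_1'U_2/\sqrt{\tr\Sigma^2}$. Its eigenvalues are $\sigma_k/\sqrt{\tr\Sigma^2}$, and $\delta_n=\dK(W_n,W_\infty)$. By the Cauchy--Schwarz inequality, $\E|h|^3\le\sqrt\kappa$. Let $Y_i=\operatorname{vec}(U_iU_i')/\sqrt{\tr\Sigma^2}$ and $\mu=\E Y_1$. Then $h^2=Y_1'Y_2$, $|\mu|=1$ and $\ell(U_1)=\mu'Y_1$, so that
\[
\E\ell^2=\mu'\E[Y_1Y_1']\mu\le\|\E[Y_1Y_1']\|_{\mathrm{Fr}}=\sqrt\kappa .
\]
Hence $\gamma\le2\sqrt\kappa$, and Theorem \ref{T4} with $s=1$ and $s=9$ gives the result.

(ii) We may write $U_i=G_i/|G_i|$, where $G_i$ is centered Gaussian with covariance $\operatorname{diag}(a_k)$ and $\sum_ka_k=1$. Then $\Sigma$ is diagonal, and the Cauchy--Schwarz inequality gives
\[
\Sigma_{kk}\ge(\E|G_{1k}|)^2/\E|G_1|^2=2a_k/\pi .
\]
If $\max_ka_k\ge1/20$, then $\kappa\le1/\tr\Sigma^2\le C$. Otherwise, by concavity of the logarithm,
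\[
\E|G_1|^{-8}=\frac16\int_0^\infty u^3\prod_k(1+2ua_k)^{-1/2}\dd u\le\frac16\int_0^\infty u^3(1+u/10)^{-10}\dd u\le C .
\]
Gaussian hypercontractivity then yields
\[
\E(U_1'U_2)^4\le\bigl(\E(G_1'G_2)^8\bigr)^{1/2}\E|G_1|^{-8}\le C\Bigl(\sum_ka_k^2\Bigr)^2\le C(\tr\Sigma^2)^2 .
\]

(iii) Here $\Sigma=I/p$ and $\E(U_1'U_2)^4=1/p$, so $\kappa=p$. The statistic takes its values in $n^{-1}\Z$ and has variance at most $2/p$. By Chebyshev's inequality, half of its mass is carried by at most $1+4n/\sqrt p$ atoms. Since the approximating law is continuous, $\delta_n\ge\frac14(1+4n/\sqrt p)^{-1}$.
\end{proof}

\end{document}
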